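\documentclass[english,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\rsl}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\odd}{\mathbb{A}^{0|8}}
\newcommand{\salg}{\mathrm{(salg)}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rGL}{\mathrm{GL}}
\newcommand{\rSL}{\mathrm{SL}}
\newcommand{\Lie}{\mathrm{Lie}}
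\newcommand{\undt}{\underline{t}}

\begin{document}

\centerline{\Large\bf CHEVALLEY SUPERGROUPS OF TYPE $D(2,1;a)$}
\vskip9pt
\centerline{\Large\bf ARE AFFINE: A SHORT PROOF}
\vskip29pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short direct proof of Gavarini's theorem that the Chevalley supergroups of type $D(2,1;a)$ are affine, for all $a$ and over every ground ring allowed by the construction. It uses no PBW theorem, no reordering of words in the generators and no Harish-Chandra pairs. The key factorization comes from one telescoping identity and the inversion of a unipotent linear map. Functoriality in the defining module and Lie's Third Theorem follow. We also correct one point in the definition: in general one must either sheafify in the flat topology or include the whole maximal torus among the generators. Both choices give the same supergroup.
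\end{abstract}

\section{Introduction}

Chevalley \cite{ch} showed in 1955 how to pass from a complex simple Lie algebra to a group over any field: fix an integral basis, exponentiate the root vectors, and take the group that the exponentials generate.\footnote{2020 {\it MSC}: Primary 14M30, 14L15; Secondary 17B20.} Fioresi and Gavarini \cite{fg1} carried this over to the simple Lie superalgebras of classical type, apart from $D(2,1;a)$ with $a\notin\Z$. That family was treated by Gavarini in \cite{ga1}. For a suitable module $V$, he takes the subgroup functor $G$ of $\rGL(V)$ generated by certain one-parameter subgroups, and calls its sheafification $\bG$ a Chevalley supergroup. His main result \cite[Theorem 4.22]{ga1} is that $\bG$ is an affine supergroup, that is, a representable functor. It is completed by a description of how $\bG$ depends on $V$, and by the computation of $\Lie(\bG)$ \cite[Theorems 5.2 and 5.5]{ga1}.

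The original proof has two parts. The even subgroup $\bG_0$ is obtained through two successive quotient constructions, which accommodate the operation $t\mapsto t^a$. A factorization $\bG\cong\bG_0\times\odd$ is then derived as in \cite[\S5.3]{fg1}, by reordering words in the generators and controlling the commutators that appear. Later work recovers Chevalley supergroups from an equivalence between supergroups and Harish-Chandra pairs over a ring. Masuoka and Shibata \cite{ms1} prove this equivalence with completed Hopf superalgebras and a PBW theorem. Gavarini \cite{ga2} constructs the groups of points by generators and relations. His construction is simplified in \cite{ms2}, by means of group-like elements of the enveloping superalgebra and again a PBW theorem. The linear case of \cite{ga2} is the closest earlier work to ours.

\smallskip

Our proof takes place inside $\rGL(V)$ and has three steps.

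First, a determinant argument shows that the eight odd root vectors $X_i$ remain linearly independent after any base change.

Second, this independence determines the kernel of the action of $\rSL_2^{\,3}$, and so identifies $\bG_0$ with a central quotient of $\rSL_2^{\,3}$. The operators $t^a$ need no separate treatment, since they lie in the maximal torus of this quotient.

Third, put $x(\vartheta)=\prod_i(1+\vartheta_iX_i)$. We must show that the set of products $g\,x(\vartheta)$, with $g$ in the even subgroup, is stable under multiplication by $1+\eta X_j$. The ideal generated by the odd element $\eta$ has square zero, so this is a \emph{linear} problem for the corrections to $g$ and $\vartheta$. The linear map to be inverted is unipotent. This observation replaces the reordering argument.

\smallskip

No result of \cite{fg1} or \cite{ga1} is used. Besides the standard description of $D(2,1;a)$, we need only the representation theory of $\rsl_2$, flat descent, and the classical facts on $\rSL_2^{\,3}$ listed in \S\ref{classical}. The construction, the form of the factorization, and the use of powers of a nilpotent ideal to prove uniqueness come from \cite{fg1,ga1,ga2}. The identity in Lemma \ref{increment} is a finite-difference form of the familiar formula for the derivative of a product of exponentials, as used for instance by Wei and Norman \cite{wn}.

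One point in the statement needs correcting. In \cite{ga1} the sheafification is taken in the Zariski topology, and the multiplicative one-parameter subgroups are asserted to generate the whole maximal torus. The latter can fail, and then the Zariski sheaf is not representable (Example \ref{counter}). We therefore keep the generators of \cite{ga1} and use the flat topology. In \S\ref{zariski} we show that this gives the Zariski sheaf of \cite{ga1} in every case where that sheaf is representable, and in all cases once the whole torus is included.

\section{Preliminaries}

\subsection{Superalgebras, supergroups, sheaves}

Let $\KK$ be an algebraically closed field of characteristic zero and $a\in\KK\setminus\{0,-1\}$. Let $R=\Z_a$ be the subring of $\KK$ generated by all $\binom{z}{n}$ with $z\in\Z[a]$ and $n\ge0$. Unadorned tensor products are over $R$.

We write $\salg$ for the category of commutative $R$-superalgebras $A=A_0\oplus A_1$. Odd elements are required to have square zero, so \emph{an ideal generated by finitely many odd elements is nilpotent}. An affine supergroup is a representable group functor on $\salg$. An ordinary affine group scheme gives one, by evaluation on $A_0$. The functor $\odd:A\mapsto A_1^{\times8}$ is represented by the exterior algebra $R[\xi_1,\dots,\xi_8]$.

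The ground ring in \cite{ga1} is an arbitrary commutative $R$-algebra $\bk$, and the functors considered there are the restrictions of ours to $\bk$-superalgebras. If a functor is represented by $\cO$, its restriction is represented by $\bk\otimes\cO$. So it is enough to prove representability over $R$.

A \emph{flat covering} of $A$ is a finite family $A\to A\otimes_{A_0}B_k$ with $\prod_kB_k$ faithfully flat and finitely presented over $A_0$. It is a \emph{Zariski covering} if each $B_k$ has the form $A_0[1/f_k]$. The word ``locally'' by itself refers to flat coverings. By descent of $A_0$-modules, representable functors are sheaves. The sheafification of a subfunctor $F'$ of a sheaf $F$ consists of the points of $F$ that lie locally in $F'$.

\subsection{The Lie superalgebra $D(2,1;a)$ and its Chevalley bases}

Let $\fg=D(2,1;a)$. We recall its usual model \cite{sc}, in which
\[
\fg_0=\rsl_2\oplus\rsl_2\oplus\rsl_2,\qquad
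\fg_1=\KK^2\otimes_\KK\KK^2\otimes_\KK\KK^2 .
\]
Let $e,K,f$ and $u_+,u_-$ be the standard bases of $\rsl_2$ and $\KK^2$. Identify $\mathrm{Sym}^2(\KK^2)$ with $\rsl_2$ by $u_+^2=e$, $u_+u_-=-K/2$, $u_-^2=-f$. The $i$-th component of $[u_1\otimes u_2\otimes u_3,\,v_1\otimes v_2\otimes v_3]$ is then $\kappa_i\,u_iv_i\prod_{j\ne i}\det(u_j,v_j)$, where $(\kappa_1,\kappa_2,\kappa_3)=(-1-a,1,a)$.

The three copies $K_1,K_2,K_3$ of $K$ span a Cartan subalgebra $\fh$. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the dual basis. The set $\Delta$ of roots is the union of
\[
\Delta_0=\{\pm2\varepsilon_i\},\qquad \Delta_1=\{\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\}.
\]
The seven positive roots have coroots
\begin{equation}\label{coroots}
H_{2\varepsilon_i}=K_i,\qquad
H_{\varepsilon_1+\sigma\varepsilon_2+\tau\varepsilon_3}
=\tfrac12\big((1+a)K_1-\sigma K_2-\tau aK_3\big)\quad(\sigma,\tau=\pm1).
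\end{equation}
Their $\Z[a]$-span is denoted by $\fh_{\Z[a]}$.

Fix a Chevalley basis $\{H_1,H_2,H_3\}\cup\{X_\alpha\}_{\alpha\in\Delta}$, where $X_\alpha$ is a root vector for $\alpha$. Of the conditions defining such a basis \cite[Definition 3.1]{ga1}, we need only the following.
\begin{itemize}
\item[(C1)] The $H_i$ form a $\Z[a]$-basis of $\fh_{\Z[a]}$, and all structure constants lie in $\Z[a]$.
\item[(C2)] $[X_\alpha,X_{-\alpha}]=H_\alpha$ for every positive root $\alpha$.
\item[(C3)] $[X_\alpha,X_\gamma]=\pm X_{\alpha+\gamma}$ if $\alpha\in\Delta_0$ and $\gamma,\alpha+\gamma\in\Delta_1$.
\end{itemize}
For example, they hold for the basis made of $H_{\varepsilon_1-\varepsilon_2-\varepsilon_3},K_1,K_3$, the copies of $e$ and $f$, and the vectors $u_+\otimes u_\sigma\otimes u_\tau$ and $\sigma\tau\,u_-\otimes u_{-\sigma}\otimes u_{-\tau}$.

For any Chevalley basis, (C2) and (C3) let us identify the Lie algebra $\fg_0$ and its module $\fg_1$ with those above in such a way that the even $X_\alpha$ are the copies of $e$ and $f$, and the odd ones are the standard basis tensors up to sign. We number the odd roots $\gamma_1,\dots,\gamma_8$ in any order and put $X_i=X_{\gamma_i}$.

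\subsection{The group $\rSL_2^{\,3}$ and its quotients}\label{classical}

Let $S=\rSL_2^{\,3}$ over $R$. Let $U^\pm$ be its unitriangular subgroups and $D$ its diagonal torus, with character group $P=\bigoplus_i\Z\varepsilon_i$. The big cell $U^-\times D\times U^+$ is open in $S$, and its translates by the eight standard Weyl group representatives cover $S$. These representatives and the points of $D$ are products of elementary matrices. Hence:
\begin{itemize}
\item[(S1)] Every point of $S$ is Zariski-locally a product of elementary matrices.
\end{itemize}
For a lattice $L$ with $2P\subseteq L\subseteq P$, let $Z_L\subseteq D$ be the common kernel of the characters in $L$. It is a finite, central, diagonalizable subgroup of $S$. If a diagonalizable group acts freely on an affine scheme, then the quotient exists, it is affine, and the quotient map is a torsor \cite[Exp.~VIII, Th\'eor\`eme 5.1]{sga}. The translates of the big cell are $Z_L$-stable, so we obtain:
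\begin{itemize}
\item[(S2)] The quotient sheaf $S_L=S/Z_L$ is an affine group scheme with connected fibres. It contains the torus $\bT_L=D/Z_L=\Hom(L,\mathbb{G}_m)$. The big cell $U^-\times\bT_L\times U^+$ is open in $S_L$, and its eight translates cover $S_L$.
\end{itemize}

\section{Chevalley supergroups of type $D(2,1;a)$}

\subsection{Admissible lattices}

Let $V$ be a faithful finite dimensional $\fg$-module. Assume that it is \emph{rational}, meaning that its weights take values in $\Z[a]$ on $\fh_{\Z[a]}$. The weights span a lattice $L\subseteq P$. By faithfulness every root is a difference of weights, so $L$ contains $\Delta$, and hence $2P$. We write $\pi_\mu$ for the projector onto the weight space $V_\mu$.

Let $M\subseteq V$ be an \emph{admissible lattice}. This means that $M$ is the $R$-span of a homogeneous basis of $V$ and is stable under all $X_\alpha^n/n!$ with $\alpha\in\Delta_0$, all $X_i$, and all $\binom{H}{n}$ with $H\in\fh_{\Z[a]}$. For every $a$ one may take $V=\fg$, with $M$ spanned by the Chevalley basis.

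We regard the Chevalley basis as a set of matrices in $E=\End_R(M)$. We put
\[
E(A)=(A\otimes E)_0=(A_0\otimes E_0)\oplus(A_1\otimes E_1),\qquad \rGL(M)(A)=E(A)^\times,
\]
with the usual sign rule for products. We shall use the following observation twice:
\begin{equation}\label{unit}
\text{if $Y\in E$ has eigenvalue $1$ on $V$, its entries generate the unit ideal of $R$.}
\end{equation}
Indeed, $0=\det(1-Y)$ is congruent to $1$ modulo these entries.

\begin{lemma}\label{lattice}
(a) The representation $\rho$ of $S_\KK$ on $V$ that integrates the action of $\fg_0$ comes from a morphism $\rho:S\to\rGL(M)$ over $R$. All $\pi_\mu$ lie in $E$. For $s=(s_1,s_2,s_3)\in S(A)$ we have
\begin{equation}\label{ad}
\rho(s)\,X_j\,\rho(s)^{-1}={\textstyle\sum_i}\,c_{ij}(s)\,X_i ,
\end{equation}
where $\big(c_{ij}(s)\big)$ is the matrix of $s_1\otimes s_2\otimes s_3$ in the basis $(X_i)$.

(b) There are $R$-linear forms $\lambda_i:E_1\to R$ with $\lambda_i(X_i)=1$ and $\lambda_i(X_j)=0$ for $j\ne i$.
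\end{lemma}

\begin{proof}
(a) The ring $\cO=\cO(S)$ embeds in the domain $\KK\otimes\cO$. By (S1), the universal point $s\in S(\cO)$ is a product of elementary matrices over each member $\cO[1/f_k]$ of a Zariski covering. The representation $\rho$ sends elementary matrices to operators $\sum_nt^nX_\alpha^n/n!$, and $X_\alpha^n/n!\in E$. So the entries of $\rho(s)$ lie in $\bigcap_k\cO[1/f_k]=\cO$. The homomorphism property and \eqref{ad} are identities between regular functions that hold over $\KK$, so they hold over $R$. Finally, the restriction of $\rho$ to $D$ is the Laurent polynomial $d\mapsto\sum_\mu\mu(d)\pi_\mu$, whose coefficients must lie in $E$.

(b) By (C3), the entries of $X_i$ generate an ideal $\mathfrak c$ of $R$ that does not depend on $i$. By (C2) and \eqref{coroots}, this ideal contains the entries of
\[
K_2=H_{\varepsilon_1-\varepsilon_2-\varepsilon_3}-H_{\varepsilon_1+\varepsilon_2-\varepsilon_3}.
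\]
As $\Delta_1\subseteq L$, some eigenvalue of $K_2$ on $V$ is an odd integer, so $1$ is an eigenvalue by $\rsl_2$-theory. Thus $\mathfrak c=R$ by \eqref{unit}, and some linear form on $E_1$ takes the value $1$ at $X_i$. Compose it with $Y\mapsto\sum_\mu\pi_{\mu+\gamma_i}Y\pi_\mu$, which fixes $X_i$ and kills the other $X_j$.
\end{proof}

\subsection{One-parameter supersubgroups}

Let $A\in\salg$. The additive one-parameter subgroups are given by
\[
x_\alpha(t)={\textstyle\sum_n}\,t^nX_\alpha^n/n!\quad(\alpha\in\Delta_0,\ t\in A_0),\qquad
x_i(\eta)=1+\eta X_i\quad(\eta\in A_1).
\]
Since $2\gamma_i$ is not a root, $X_i^2=0$, and so $x_i(\eta+\eta')=x_i(\eta)x_i(\eta')$.

The multiplicative ones, of classical type and of $a$-type, are given by
\begin{align*}
h_H(t)&={\textstyle\sum_\mu}\,t^{\mu(H)}\pi_\mu &&\big(H\in{\textstyle\bigoplus_i}\Z K_i,\ t\in A_0^\times\big),\\
h^{[a]}_H(\undt)&={\textstyle\sum_\mu}\,\undt\big(\mu(H)\big)\,\pi_\mu &&\big(H\in\fh_{\Z[a]},\ \undt\in P_a(A)\big),
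\end{align*}
where $P_a(A)$ is the group of homomorphisms $(\Z[a],+)\to A_0^\times$. This agrees with \cite[\S4.4]{ga1}, where $P_a$ is the spectrum of the span of the binomial series $\ell^z\in R[[\ell-1]]$, $z\in\Z[a]$. Indeed, $\ell^z\ell^{z'}=\ell^{z+z'}$, and the $\ell^z$ are linearly independent, being eigenvectors of $\ell\,d/d\ell$ with distinct eigenvalues. So their span is the group algebra of $\Z[a]$.

Both types of operator have the form $\sum_\mu\chi(\mu)\pi_\mu$ with $\chi\in\Hom(L,A_0^\times)$, and conjugation by such an operator multiplies each $X_\alpha$ by $\chi(\alpha)$. Moreover, if $c\in A_0$ and $c^2=0$, then $\undt(z)=1+cz$ defines a point of $P_a(A)$, for which
\begin{equation}\label{small}
h^{[a]}_H(\undt)=1+cH .
\end{equation}

\subsection{Construction of Chevalley supergroups}

\begin{definition}\label{def}
Inside $\rGL(M)(A)$, let $T(A)$ be the group generated by all $h_H(t)$ and $h_H^{[a]}(\undt)$. Let $G_0(A)$ be generated by $T(A)$ and all $x_\alpha(t)$, and let $G(A)$ be generated by $G_0(A)$ and all $x_i(\eta)$. We write $\bG_0$ and $\bG$ for the flat sheafifications of $G_0$ and $G$. The \emph{Chevalley supergroup} attached to $V$ and $M$ is $\bG$.
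\end{definition}

\begin{proposition}\label{even}
The morphism $\rho$ induces an isomorphism $S_L\cong\bG_0$.
\end{proposition}

\begin{proof}
If $\rho(s)$ commutes with every $X_j$, then $s_1\otimes s_2\otimes s_3=1$ by Lemma \ref{lattice}. The diagonal entries of the $s_i$ are then units, and comparing entries shows that each $s_i$ is a scalar matrix. In particular $\ker\rho\subseteq D$. For $d\in D(A)$ we have $\rho(d)=1$ if and only if $(\mu(d)-1)\pi_\mu=0$ for every weight $\mu$. By \eqref{unit} applied to $\pi_\mu$, this says that $d\in Z_L(A)$.

So $\rho$ identifies $S_L$ with a subsheaf of $\rGL(M)$, in which $\chi\in\bT_L(A)$ becomes $\sum_\mu\chi(\mu)\pi_\mu$. This subsheaf contains all the generators of $G_0$. Conversely, its points lift locally to $S$, so they lie locally in $G_0$ by (S1).
\end{proof}

\subsection{Chevalley supergroups as affine supergroups}

For $\vartheta\in\odd(A)$ put $x(\vartheta)=x_1(\vartheta_1)\cdots x_8(\vartheta_8)$. For a graded ideal $I$ of $A$, let $\fg(I)\subseteq E(A)$ be the set of sums $\sum_bc_b\,b$, where $b$ runs over the Chevalley basis and $c_b\in I$ has the parity of $b$. By (C1), commutators in $E(A)$ satisfy $[\fg(I),\fg(J)]\subseteq\fg(IJ)$.

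\begin{lemma}\label{increment}
Let $\vartheta,\delta\in\odd(A)$. Let $N$ be the ideal generated by the $\vartheta_i$, and $J$ the ideal generated by the $\delta_i$. Put $p_i=x_1(\vartheta_1)\cdots x_{i-1}(\vartheta_{i-1})$. Then
\[
x(\vartheta+\delta)\,x(\vartheta)^{-1}=\prod_{i=1}^8\big(1+p_i\,\delta_iX_i\,p_i^{-1}\big),
\qquad p_i\,\delta_iX_i\,p_i^{-1}\in\delta_iX_i+\fg(NJ).
\]
\end{lemma}

\begin{proof}
For the first claim, multiply the equalities $x_i(\vartheta_i+\delta_i)=x_i(\delta_i)\,p_i^{-1}p_{i+1}$, noting that $p_1=1$ and $p_9=x(\vartheta)$. For the second, let $W\in\fg(J)$. As $\vartheta_k^2=0$, we have
\[
x_k(\vartheta_k)\,W\,x_k(\vartheta_k)^{-1}=W+[\vartheta_kX_k,W]\in W+\fg(NJ).
\]
Apply this repeatedly, starting from $W=\delta_iX_i$.
\end{proof}

\begin{theorem}\label{factor}
For every $A\in\salg$, the map $G_0(A)\times\odd(A)\to G(A)$ given by $(g,\vartheta)\mapsto g\,x(\vartheta)$ is a bijection.
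\end{theorem}

\begin{proof}
We keep the notation of Lemma \ref{increment}.

\emph{Injectivity.} Suppose that $g\,x(\vartheta)=g'x(\vartheta+\delta)$. Then $x(\vartheta+\delta)x(\vartheta)^{-1}$ lies in $G_0(A)$, so its component in $A_1\otimes E_1$ is zero. By Lemma \ref{increment}, that component is congruent to $\sum_i\delta_iX_i$ modulo $(N+J)J$. Applying the forms $\lambda_i$ gives $J=(N+J)J$. Since $N+J$ is nilpotent, $J=0$. Hence $\delta=0$ and $g=g'$.

\emph{Surjectivity.} The image contains $1$ and is stable under left multiplication by $G_0(A)$. So it suffices to show that it contains every product $x_j(\eta)\,g\,x(\vartheta)$. Put $I=\eta A$, so that $I^2=0$. The generators of $G_0(A)$ normalize $\sum_iA_0X_i$, and therefore
\[
x_j(\eta)\,g=g\,(1+W)\quad\text{with } W\in\fg(I).
\]
By Lemma \ref{lattice}(b), each element of $\fg(I)$ is uniquely of the form $Y+\sum_i\delta_iX_i$, where $\delta_i\in I_1$ and $Y$ is an $I_0$-linear combination of even basis vectors. Define an additive endomorphism $\Phi$ of $\fg(I)$ by
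\[
\Phi\big(Y+{\textstyle\sum_i}\,\delta_iX_i\big)=Y+{\textstyle\sum_i}\,p_i\,\delta_iX_i\,p_i^{-1}.
\]
By Lemma \ref{increment}, $\Phi-\mathrm{id}$ maps $\fg(N^kI)$ into $\fg(N^{k+1}I)$ for all $k\geq0$. It is thus nilpotent, and $\Phi$ is bijective. Write $\Phi^{-1}(W)=Y+\sum_i\delta_iX_i$. Any product of two elements of $\fg(I)$ is zero, so Lemma \ref{increment} gives $(1+W)\,x(\vartheta)=(1+Y)\,x(\vartheta+\delta)$. Hence
\[
x_j(\eta)\,g\,x(\vartheta)=g\,(1+Y)\,x(\vartheta+\delta).
\]
Finally, $1+Y$ is a product of factors $1+cX_\alpha=x_\alpha(c)$ and $1+cH_k$, with $\alpha\in\Delta_0$ and $c\in I_0$. By \eqref{small} it lies in $G_0(A)$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
The map $(g,\vartheta)\mapsto g\,x(\vartheta)$ is an isomorphism of set-valued functors $S_L\times\odd\cong\bG$. Hence, over any commutative $\Z_a$-algebra $\bk$, every Chevalley supergroup of type $D(2,1;a)$ is an affine supergroup. It has connected fibres and is represented by $\cO(S_L)\otimes\bk[\xi_1,\dots,\xi_8]$.
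\end{theorem}

\begin{proof}
The bijection of Theorem \ref{factor} is natural in $A$. Sheafification commutes with finite products, and $\odd$ is a sheaf, so $\bG_0\times\odd\cong\bG$. Now apply Proposition \ref{even} and (S2).
\end{proof}

\begin{remark}
The odd roots were numbered arbitrarily, so either the positive or the negative ones may be put first. Taking inverses moves the even factor to the right. This gives the factorizations of \cite[Theorem 4.20]{ga1} with the even factor at either end. With the even factor in the middle, the product map itself is not injective. Indeed, if $w$ is the standard Weyl element of the first $\rSL_2$ and $\gamma_i$ is positive, then $x_i(\eta)\,\rho(w)=\rho(w)\,x_j(\pm\eta)$ for a negative root $\gamma_j$.
\end{remark}

\subsection{Comparison with the Zariski sheafification}\label{zariski}

Let $G^{\rm Zar}$ be the Zariski sheafification of $G$.

\begin{proposition}\label{zar}
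The following conditions are equivalent:
\begin{itemize}
\item[(i)] $G^{\rm Zar}$ is representable;
\item[(ii)] $G^{\rm Zar}=\bG$;
\item[(iii)] every point of $\bT_L$ lies Zariski-locally in $T$.
\end{itemize}
If $T$ is replaced by $\bT_L$ in Definition \ref{def}, then $\bG$ is unchanged and these conditions always hold. The same is true after restriction to any ground ring $\bk$.
\end{proposition}

\begin{proof}
Representable functors are flat sheaves, so (i) and (ii) are equivalent by Theorem \ref{main}. If (iii) holds, then by (S2) every point of $S_L$ lies Zariski-locally in $G_0$, and (ii) follows from Theorem \ref{main}. This argument also proves the claim about replacing $T$, because $\bT_L\subseteq\bG$.

Assume (ii), and let $\chi\in\bT_L(A)$. We may take $A=A_0$, and after passing to a Zariski covering we have $\chi\in G(A)=G_0(A)$. Since $T(A)$ normalizes the root subgroups, $\chi=t\rho(s)$ with $t\in T(A)$ and $s\in S(A)$. Then $\rho(s)\in\bT_L(A)$, so $s\in D(A)$. As $\rho(D(A))\subseteq T(A)$, we get $\chi\in T(A)$.
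\end{proof}

The equality $T=\bT_L$ is what \cite[\S4.5]{ga1} asserts when it identifies the group generated by the $h_H$ with a maximal torus. Also, by Theorem \ref{main}, $\bG(A)$ is generated by $S_L(A)$ and the $x_i(\eta)$. This is the form of the definition later used in \cite[\S2.1]{fg2} for the other classical types. The next example shows that some correction of the literal definition is unavoidable.

\begin{example}\label{counter}
Take $a=1/2$, $V=\fg$ and $\bk=\Q$. There is no nontrivial homomorphism $\Z[1/2]\to\Q^\times$, so $P_a(\Q)=1$ and $T(\Q)=\rho(D(\Q))$. Hence every $\chi\in T(\Q)$ sends $2\varepsilon_1$ to a square in $\Q^\times$. On the other hand, $\mu(K_1+K_2)$ is even for all $\mu\in L$, so $\mu\mapsto2^{\mu(K_1+K_2)/2}$ is a point of $\bT_L(\Q)$. It sends $2\varepsilon_1$ to $2$. A field has no nontrivial Zariski coverings, so (iii) fails and $G^{\rm Zar}$ is not representable.
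\end{example}

\section{Independence of the construction, Lie's Third Theorem}

The two complements to the main theorem can be read off from the coordinates of Theorem \ref{main}.

\subsection{Dependence on the module and the lattice}

Let $V',M'$ be a second choice of module and admissible lattice. We mark the corresponding objects with a prime.

\begin{theorem}
Assume $L\supseteq L'$. Over any nonzero commutative $\Z_a$-algebra $\bk$ there is a unique morphism $\phi:\bG\to\bG'$ such that $\phi(x_i(\eta))=x'_i(\eta)$ for all $i$ and $\eta$. Its kernel is central, and it is an isomorphism if and only if $L=L'$. In particular, up to isomorphism $\bG$ does not depend on $M$.
\end{theorem}

\begin{proof}
We use the standard graph argument. The weights of $V\oplus V'$ span $L$. The Chevalley supergroup of $M\oplus M'$ preserves both summands, so it maps to $\bG$ and to $\bG'$ by restriction. In the coordinates of Theorem \ref{main}, the first map is the identity and the second is the natural map $S_L\times\odd\to S_{L'}\times\odd$. Let $\phi$ be the second composed with the inverse of the first. It is an isomorphism if $L=L'$. Its kernel is $Z_{L'}/Z_L=\Hom(L/L',\mathbb{G}_m)$, which is nontrivial if $L\ne L'$. Since $\Delta\subseteq L'$, the kernel commutes with all generators, so it is central.

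Let $\psi$ be another such morphism. Take $A=A_0$, $s\in S(A)$ and $g=\rho(s)$, and let $\xi$ be an odd indeterminate. By \eqref{ad},
\[
g\,x_j(\xi)\,g^{-1}={\textstyle\prod_i}\,x_i\big(c_{ij}(s)\,\xi\big).
\]
Applying $\phi$ and $\psi$, we see that $z(s)=\phi(g)^{-1}\psi(g)\in S_{L'}(A)$ commutes with every $X_j$. By the start of the proof of Proposition \ref{even}, $z(s)$ is locally the image of a triple of scalar matrices. So $z$ is a homomorphism from $S$ to the centre of $S_{L'}$. Over the flat covering $A[u,(u^3-u)^{-1}]$, every elementary matrix is the commutator of $\mathrm{diag}(u,u^{-1})$ with an elementary matrix. Hence $z=1$ by (S1). Thus $\phi$ and $\psi$ agree on $\bG_0$, and by Theorem \ref{main} they agree on $\bG$.
\end{proof}

\subsection{Lie's Third Theorem}

Let $\epsilon$ be an even variable with $\epsilon^2=0$. By definition, $\Lie(\bG)(A)$ is the kernel of $\bG(A[\epsilon])\to\bG(A)$. We identify it with the set of $Y\in E(A)$ such that $1+\epsilon Y\in\bG(A[\epsilon])$. As $\bG$ is a subgroup of $\rGL(M)$, the bracket is the commutator of $E(A)$. Put
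\[
\fg_V=\{X\in\fg\mid XM\subseteq M\},\qquad \fh_V=\Hom(L,R)\subseteq\fh .
\]

\begin{theorem}
We have $\fg_V=\fh_V\oplus\bigoplus_{\alpha\in\Delta}RX_\alpha$, and the natural map $(A\otimes\fg_V)_0\to E(A)$ is an isomorphism of Lie algebras onto $\Lie(\bG)(A)$. Thus, over any commutative $\Z_a$-algebra $\bk$, the tangent Lie superalgebra of $\bG$ is the form $\bk\otimes\fg_V$ of $D(2,1;a)$.
\end{theorem}

\begin{proof}
Put $\fl=\fh_V\oplus\bigoplus_\alpha RX_\alpha$. A point of $S_L(A[\epsilon])$ that reduces to $1$ lies in the open big cell. So by Theorem \ref{main}, the points of $\bG(A[\epsilon])$ that reduce to $1$ are exactly the products
\[
\prod_{\alpha\in\Delta_0,\,\alpha<0}x_\alpha(\epsilon t_\alpha)\cdot(1+\epsilon H)\cdot\prod_{\alpha\in\Delta_0,\,\alpha>0}x_\alpha(\epsilon t_\alpha)\cdot x(\epsilon\vartheta),
\]
with uniquely determined $t_\alpha\in A_0$, $\vartheta_i\in A_1$ and $H\in\Hom(L,A_0)=A_0\otimes\fh_V$. Such a product equals $1+\epsilon\big(H+\sum_\alpha t_\alpha X_\alpha+\sum_i\vartheta_iX_i\big)$. Hence $(A\otimes\fl)_0\to E(A)$ is injective, with image $\Lie(\bG)(A)$.

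Now take for $A$ the trivial square-zero extension of $R$ by one even and one odd copy of $\KK/R$. We find that $\fg/\fl\to\End_\KK(V)/E$ is injective, that is, $\fl=\fg_V$. Brackets are preserved because $M$ is a $\fg_V$-module.
\end{proof}

\end{document}
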